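\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Uniform expansion for contracting billiards]{A short proof of uniform expansion for contracting billiards on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Duarte, Gaiv\~ao and Soufi on the uniform expansion of billiards on polytopes with contracting reflection laws. We show that the inverse of the derivative on the unstable bundle is induced by a product of damped reflections of $\Rr^d$, and we bound the norm of this product by computing one determinant. The argument gives an explicit expansion constant and applies to every polytope, generic or not. As an application we recover their two hyperbolicity theorems and characterize the hyperbolic ergodic measures.
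\end{abstract}

\maketitle

\section{Introduction}

Consider a particle that travels along straight lines inside a polytope $P\subset\Rr^d$. Suppose that whenever it reaches a face at an angle $\theta$ from the normal, it leaves at an angle $f(\theta)$, where $f$ is a contraction fixing $0$. Such an $f$ is a \textit{contracting reflection law}, and the map $\Phi$ sending each collision to the following one is a \textit{contracting billiard map}. Planar billiards of this kind were studied in \cite{AMS,MPS}, and the hyperbolicity of the polygonal ones in \cite{DLDGP}.

Duarte, Gaiv\~ao and Soufi \cite{DGS} took the theory to arbitrary dimension. Perturbations of the velocity are always contracted, so the problem is to show that the bundle $E^u$ of parallel displacements of a trajectory is expanded. Call an orbit \textit{$k$-generating} if the face normals at any $k$ consecutive collisions span $\Rr^d$. The main theorem of that paper \cite[Theorem~2.10]{DGS} concerns \textit{spanning} polytopes, in which any $d$ faces have independent normals. It states that $2k$ iterates along a $k$-generating orbit expand $E^u$ by a factor $\sigma>1$ which depends on $P$ and $f$, but neither on the orbit nor on $k$.

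In this paper we give an elementary proof of that theorem, in the following stronger form. Let $\lambda=\sup\abs{f'}$, and let $\Delta$ be the least absolute value of a non-zero determinant of $d$ unit face normals of $P$.

\begin{theorem}\label{th intro}
On any polytope, a sequence of consecutive collisions whose normals span $\Rr^d$ expands every vector of $E^u$ at least by the factor
\begin{equation}\label{eq sigma}
\sigma:=\bigl(1-(1-\lambda^2)^d\,\Delta^2\bigr)^{-1/2}>1 .
\end{equation}
\end{theorem}

The hyperbolicity results \cite[Theorems~1.1 and~1.2]{DGS} follow, again with no condition on the polytope (see Theorems~\ref{th measure} and~\ref{th uniform}).

The proof in \cite{DGS} follows the expanded directions forward in time. A collision expands at most one direction, which depends on the velocity, and one must show that these directions are uniformly transversal. This leads to a study of collinearities between velocities and normals, a quantitative version of it by compactness, estimates on singular values and on angles between subspaces, and a division into three cases. We know of no other proof in the literature.

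Our strategy is to go backward in time and to work in $\Rr^d$. Consider a collision at a face with unit normal $\eta$. The linear map $A$ that fixes $\eta^\perp$ and multiplies $\eta$ by $-\kappa$, where $\kappa=\tan f(\theta)/\tan\theta\le\lambda$, sends each outgoing line of a parallel beam into the corresponding incoming line (Lemma~\ref{lem collision}). It is therefore enough to bound the norm of a product $B=A_1\cdots A_n$ of such maps. The velocities enter this product only through the numbers $\kappa_j\in[0,\lambda]$, so their mutual position no longer matters. Now $I-BB^\top$ is a telescoping sum of positive semi-definite matrices of rank at most one. We keep the $d$ terms at which the span of the normals grows, and the determinant of their sum gives \eqref{eq sigma} (Lemma~\ref{lem product}). These two lemmas make up the whole proof.

The first step imitates the classical unfolding of specular billiards, which is the case $\kappa=1$, and $A$ is the usual law of inelastic impact with restitution coefficient $\kappa$. The second step belongs to the theory of the Kaczmarz method, where $A$ is called a relaxed projection. For $n=d$ and $\kappa_j=0$, Lemma~\ref{lem product} is Meany's inequality \cite{Meany}, which was extended to arbitrarily long products of projections in \cite[Section~4.1]{PJM}. For relaxed projections, bounds independent of the length are given, with other constants, in \cite[Section~3]{GT} and \cite[Section~3]{BT}. The telescoping sum is also a standard tool there, see \cite{KM,HS}. Thus Lemma~\ref{lem product} is a variant of known estimates, and our contribution is the reduction of the billiard problem to it. We prove both lemmas in full, and use no result from these papers or from \cite{DGS}.

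Section~\ref{sec statements} contains the definitions and the precise statements. Theorem~\ref{th intro} is proved in section~\ref{sec expansion}, and the theorems of \cite{DGS} are deduced from it in section~\ref{sec proofs}. In section~\ref{sec examples} we evaluate $\sigma$ for regular simplexes and for boxes.

\section{Definitions and Statements}\label{sec statements}

The setting is that of \cite{DGS}. Let $P\subset\Rr^d$, $d\ge2$, be a compact convex polytope with non-empty interior. By a \textit{face} we mean a face of dimension $d-1$, and by its \textit{normal} the inward unit normal. We write $\abs{\cdot}$ for the Euclidean norm and $P_{v^\perp}$ for the orthogonal projection onto the hyperplane $v^\perp$. Vectors are columns, and for symmetric matrices $S\le S'$ means that $S'-S$ is positive semi-definite.

\subsection{Contracting reflection laws}
For a unit vector $\eta$, let $\Ss^+_\eta$ be the set of unit vectors $v$ with $\langle v,\eta\rangle>0$. A $C^1$ function $f\colon[0,\frac\pi2)\to[0,\frac\pi2)$ with $f(0)=0$ defines a map $C_\eta\colon\Ss^+_\eta\to\Ss^+_\eta$ by
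$$
C_\eta(\cos\theta\,\eta+\sin\theta\,e)=\cos f(\theta)\,\eta+\sin f(\theta)\,e,
\qquad e\in\eta^\perp,\ \abs{e}=1 .
$$
We call $f$ a \textit{contracting reflection law} if $C_\eta$ is of class $C^1$ and the number $\rho:=\sup\norm{DC_\eta}$, which does not depend on $\eta$, lies in $(0,1)$. Differentiating in $\theta$ shows that $\lambda:=\sup\abs{f'}$ satisfies $0<\lambda\le\rho<1$. In particular,
\begin{equation}\label{eq f}
0\le f(\theta)\le\lambda\theta .
\end{equation}

\subsection{Contracting billiard map}
The phase space $M$ consists of the pairs $x=(p,v)$ where $p$ lies in the relative interior of a face, with normal $\eta=\eta(x)$, and $v\in\Ss^+_\eta$. The ray from $p$ in the direction $v$ leaves $P$ at a point $p'=p+\tau(x)\,v$. Let $M'\subset M$ be the open set where $p'$ is again in the relative interior of a face, and let $\eta'$ be the normal of that face. The \textit{contracting billiard map} $\Phi\colon M'\to M$ is
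$$
\Phi(p,v)=(p',v'),\qquad v'=C_{\eta'}(R_{\eta'}v),
$$
where $R_{\eta'}$ is the orthogonal reflection in $(\eta')^\perp$. Explicitly, for some $\theta\in[0,\frac\pi2)$ and some unit vector $e\perp\eta'$,
\begin{equation}\label{eq velocities}
v=-\cos\theta\,\eta'+\sin\theta\,e,\qquad
v'=\cos f(\theta)\,\eta'+\sin f(\theta)\,e .
\end{equation}

The tangent space at $x$ is $T_xM=\eta^\perp\times v^\perp$. Differentiating the formulas for $p'$ and $v'$, we see that $(u',w')=D\Phi(x)(u,w)$ is determined by
\begin{equation}\label{eq derivative}
u'\in(\eta')^\perp\cap\bigl(u+\tau(x)\,w+\Rr v\bigr),\qquad w'=K(x)\,w,
\end{equation}
where $K(x):=DC_{\eta'}(R_{\eta'}v)\,R_{\eta'}$ has norm at most $\rho$. Define
$$
E^u(x):=\eta^\perp\times\{0\}.
$$
Since $v$ is transversal to both $\eta^\perp$ and $(\eta')^\perp$, the derivative maps $E^u(x)$ isomorphically onto $E^u(\Phi x)$.

The \textit{Jacobi coordinates} of $z=(u,w)\in T_xM$ are $(J,w)\in v^\perp\times v^\perp$, where $J=P_{v^\perp}u$. As in \cite{DGS}, tangent vectors are measured in these coordinates, that is, $\norm{z}^2:=\abs{J}^2+\abs{w}^2$. Thus
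\begin{equation}\label{eq norm}
\norm{(u,0)}=\dist(0,\,u+\Rr v).
\end{equation}
On the image of $\Phi$ this norm is uniformly equivalent to the Euclidean one, because \eqref{eq f} gives $\cos(\lambda\pi/2)\abs{u}\le\abs{J}\le\abs{u}$ there.

\subsection{Orbits, invariant sets and hyperbolicity}
An \textit{orbit} is a sequence $x_j=(p_j,v_j)$, indexed by a finite or infinite interval of integers, such that $x_{j+1}=\Phi(x_j)$. We write $\eta_j:=\eta(x_j)$. Let $M^+$ be the set of points with an infinite forward orbit, and let $D:=\bigcap_{n\ge0}\Phi^n(M^+)$. A set $\Lambda\subset D$ is \textit{invariant} if $\Phi(\Lambda)\subset\Lambda$.

Along an orbit, $D\Phi^{-m}|_{E^u(x_i)}$ denotes the inverse of the isomorphism $D\Phi^m\colon E^u(x_{i-m})\to E^u(x_i)$. In \cite{DGS} the map $\Phi$ is regarded as invertible on $D$. We do not need this: if a point has several pasts, our statements apply to each of them.

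\begin{defn}
The map $\Phi$ is \textit{uniformly hyperbolic} on an invariant set $\Lambda$ if $E^u$ has a continuous complement $E^s$ over $\Lambda$, with $D\Phi(E^s(x))\subset E^s(\Phi x)$, and there are $C>0$ and $0<\gamma<1$ such that for all $n\ge0$,
$$
\norm{D\Phi^nz}\le C\gamma^n\norm{z}\ \text{ on }E^s,\qquad
\norm{z}\le C\gamma^n\norm{D\Phi^nz}\ \text{ on }E^u .
$$
\end{defn}

When $D\Phi$ is invertible the inclusion above is an equality, and we have uniform hyperbolicity in the usual sense.

\begin{defn}
An invariant Borel probability measure $\mu$ on $M^+$ is \textit{hyperbolic} if for $\mu$-almost every $x$ and every non-zero $z\in T_xM$,
$$
\chi(x,z):=\limsup_{n\to\infty}\frac1n\log\norm{D\Phi^n(x)z}\neq0 .
$$
\end{defn}

\subsection{Main results}
The normals of $P$ are finite in number, and they span $\Rr^d$ because $P$ is compact. Hence
$$
\Delta:=\min\bigl\{\abs{\det[\nu_1,\dots,\nu_d]}\colon \nu_1,\dots,\nu_d\text{ independent normals of }P\bigr\}
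$$
belongs to $(0,1]$, and \eqref{eq sigma} defines a number $\sigma=\sigma(f,P)>1$.

\begin{defn}
An orbit is \textit{$k$-generating} if any $k$ consecutive terms of the sequence $\{\eta_j\}$ span $\Rr^d$. A point of $D$ is \textit{$k$-generating} if its orbit, past included, is $k$-generating.
\end{defn}

The next statement contains \cite[Theorem~2.10]{DGS}.

\begin{theorem}\label{th main}
Let $P$ be any polytope and $f$ a contracting reflection law. If $x_{i-m},\dots,x_i$ is part of a $k$-generating orbit and $m\ge k$, then $\|D\Phi^{-m}|_{E^u(x_i)}\|\le1/\sigma$. In particular, for every $k\ge d$ and every $k$-generating $x\in D$,
$$
\|D\Phi^{-2k}|_{E^u(x)}\|\le1/\sigma .
$$
\end{theorem}

\begin{remark}
The first assertion applies equally to forward orbits. Since $2k\ge k+1$, it also gives the second assertion if an orbit segment of length $k$ is understood to have $k+1$ collisions.
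\end{remark}

\begin{remark}
In \cite{DGS} a polytope is called $\varepsilon$-spanning if, among the normals of any $d$ faces, each makes an angle at least $\varepsilon$ with the span of the others. Writing a determinant as a product of heights gives $\Delta\ge(\sin\varepsilon)^{d-1}$ in that case. So the expansion constant can be chosen to depend only on $\varepsilon$, $d$ and $f$, as in \cite[Theorem~5.1]{DGS}.
\end{remark}

\begin{defn}
The \textit{escaping time} $T(x)$ of $x\in M^+$ is the least $k$ for which the forward orbit of $x$ is $k$-generating, or $\infty$ if there is no such $k$.
\end{defn}

We say that a measure $\mu$ \textit{charges} a face $F$ if $\mu\{(p,v)\colon p\in F\}>0$.

\begin{theorem}\label{th measure}
Let $P$ be any polytope. An ergodic invariant probability measure $\mu$ on $M^+$ is hyperbolic if and only if the normals of the faces that it charges span $\Rr^d$. This is the case whenever $T$ is $\mu$-integrable.
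\end{theorem}

\begin{theorem}\label{th uniform}
Let $P$ be any polytope. Then $\Phi$ is uniformly hyperbolic on every invariant set on which $T$ is bounded.
\end{theorem}

\section{Uniform Expansion}\label{sec expansion}

This section is devoted to the following precise form of Theorem~\ref{th intro}.

\begin{theorem}\label{th segment}
Let $x_0,\dots,x_n$ be an orbit and $z\in E^u(x_0)$. Then $\norm{D\Phi^nz}\ge\norm{z}$. If $\eta_1,\dots,\eta_n$ span $\Rr^d$, then $\norm{D\Phi^nz}\ge\sigma\norm{z}$.
\end{theorem}

\subsection{Damped reflections}

\begin{defn}
A \textit{damped reflection} with unit normal $\eta$ is a matrix
$$
A=I-(1+\kappa)\,\eta\eta^\top,\qquad 0\le\kappa\le\lambda .
$$
\end{defn}

Such a matrix is symmetric, fixes $\eta^\perp$ pointwise and sends $\eta$ to $-\kappa\eta$. Therefore
\begin{equation}\label{eq square}
\norm{A}=1\qquad\text{and}\qquad AA^\top=I-(1-\kappa^2)\,\eta\eta^\top .
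\end{equation}

\begin{lemma}\label{lem collision}
If $\Phi(p,v)=(p',v')$ and $\eta'$ is the normal at $p'$, then there is a damped reflection $A$ with normal $\eta'$ such that $Av'\in\Rr v$.
\end{lemma}

\begin{proof}
Write $v$ and $v'$ as in \eqref{eq velocities}. If $\theta=0$, take $\kappa=0$, so that $Av'=0$. Otherwise take $\kappa=\tan f(\theta)/\tan\theta$. By \eqref{eq f} and the convexity of the tangent, $0\le\tan f(\theta)\le\tan(\lambda\theta)\le\lambda\tan\theta$. So $0\le\kappa\le\lambda$, and
\[
Av'=-\kappa\cos f(\theta)\,\eta'+\sin f(\theta)\,e=\frac{\sin f(\theta)}{\sin\theta}\,v .\qedhere
\]
\end{proof}

\begin{lemma}\label{lem product}
Let $A_j=I-(1+\kappa_j)\,\eta_j\eta_j^\top$, $1\le j\le n$, be damped reflections, where $\eta_1,\dots,\eta_n$ are normals of $P$ that span $\Rr^d$. Then
$$
\norm{A_1\cdots A_n}^2\le1-(1-\lambda^2)^d\Delta^2=\sigma^{-2}.
$$
\end{lemma}

\begin{proof}
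Put $B_0=I$, $B_j=A_1\cdots A_j$ and $\xi_j=B_{j-1}\eta_j$. By \eqref{eq square},
$$
B_jB_j^\top=B_{j-1}B_{j-1}^\top-(1-\kappa_j^2)\,\xi_j\xi_j^\top .
$$
Summing over $j$ we obtain
\begin{equation}\label{eq telescope}
I-B_nB_n^\top=\sum_{j=1}^n(1-\kappa_j^2)\,\xi_j\xi_j^\top .
\end{equation}

Let $j_1<\dots<j_d$ be the indices $j$ such that $\eta_j\notin\spn(\eta_1,\dots,\eta_{j-1})$. Each $A_i$ changes a vector by a multiple of $\eta_i$, so
$$
\xi_{j_r}-\eta_{j_r}\in\spn(\eta_i\colon i<j_r)=\spn(\eta_{j_1},\dots,\eta_{j_{r-1}}).
$$
Hence the matrix $X=[\xi_{j_1},\dots,\xi_{j_d}]$ has the same determinant as $[\eta_{j_1},\dots,\eta_{j_d}]$, and $\abs{\det X}\ge\Delta$.

Set $S=(1-\lambda^2)XX^\top=(1-\lambda^2)\sum_r\xi_{j_r}\xi_{j_r}^\top$. By \eqref{eq telescope},
$$
0\le S\le I-B_nB_n^\top\le I .
$$
The eigenvalues of $S$ thus lie in $[0,1]$, so each of them is at least their product $\det S\ge(1-\lambda^2)^d\Delta^2$. It follows that $B_nB_n^\top\le I-S\le\sigma^{-2}I$.
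\end{proof}

\subsection{Proof of Theorem~\ref{th segment}}
Write $D\Phi^jz=(u_j,0)$ and consider the lines $\ell_j=u_j+\Rr v_j$. By \eqref{eq derivative}, for $1\le j\le n$,
$$
u_j\in\eta_j^\perp\qquad\text{and}\qquad\ell_{j-1}=u_j+\Rr v_{j-1}.
$$
Lemma~\ref{lem collision} gives a damped reflection $A_j$ with normal $\eta_j$ such that $A_jv_j\in\Rr v_{j-1}$. Since $A_ju_j=u_j$, we have $A_j\ell_j\subset\ell_{j-1}$. Thus $A_1\cdots A_n$ maps $\ell_n$ into $\ell_0$. Applying it to the point of $\ell_n$ nearest to the origin, and using \eqref{eq norm}, we get
$$
\norm{z}=\dist(0,\ell_0)\le\norm{A_1\cdots A_n}\,\dist(0,\ell_n)=\norm{A_1\cdots A_n}\,\norm{D\Phi^nz}.
$$
The norm of the product is at most $1$ by \eqref{eq square}. If the normals span $\Rr^d$, it is at most $1/\sigma$ by Lemma~\ref{lem product}.\qed

\section{Proof of the Main Statements}\label{sec proofs}

\begin{proof}[Proof of Theorem~\ref{th main}]
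Since $m\ge k$, the normals $\eta_{i-m+1},\dots,\eta_i$ span $\Rr^d$. Apply Theorem~\ref{th segment} to the orbit $x_{i-m},\dots,x_i$.
\end{proof}

This completes the proof of the main theorem. The two applications also involve the stable bundle. Its construction is standard (compare \cite[Proposition~3.1]{DLDGP} and \cite[Proposition~2.9]{DGS}), and we include it to keep the paper self-contained.

\begin{proposition}\label{prop stable}
Over $M^+$ the bundle $E^u$ has a continuous complement $E^s$ such that $D\Phi(E^s(x))\subset E^s(\Phi x)$ and $\norm{D\Phi^n|_{E^s}}\le C\rho^n$ for some constant $C$ and all $n\ge0$.
\end{proposition}

\begin{proof}
We use Jacobi coordinates. Let $L(x)\colon v^\perp\to(v')^\perp$ represent $D\Phi|_{E^u(x)}$. By Theorem~\ref{th segment} we have $\norm{L(x)^{-1}}\le1$, and by \eqref{eq derivative},
$$
D\Phi(x)(J,w)=\bigl(L(x)(J+\tau(x)w),\,K(x)w\bigr).
$$
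For $x\in M^+$ and $x_j=\Phi^j(x)$, define an endomorphism of $v^\perp$ by
$$
H(x)=\sum_{j\ge0}\tau(x_j)\,L(x_0)^{-1}\cdots L(x_{j-1})^{-1}K(x_{j-1})\cdots K(x_0).
$$
The $j$-th term is continuous in $x$ and has norm at most $\rho^j\diam P$. So $H$ is continuous and bounded, and it satisfies
$$
H(x)=\tau(x)I+L(x)^{-1}H(\Phi x)K(x).
$$
This identity gives
$$
D\Phi(x)\bigl(-H(x)w,\,w\bigr)=\bigl(-H(\Phi x)K(x)w,\,K(x)w\bigr).
$$
Hence $E^s(x):=\{(-H(x)w,w)\colon w\in v^\perp\}$ has the stated properties, with $C=1+\sup\norm{H}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th measure}]
By invariance and ergodicity, almost every forward orbit visits each charged face infinitely often and visits no other face. If $T$ is integrable, then it is finite almost everywhere, so the normals of the charged faces span $\Rr^d$. It remains to prove the equivalence.

Suppose that these normals span $\Rr^d$. Then for some $k$ the set $G$ of points $x_0\in M^+$ for which $\eta_1,\dots,\eta_k$ span $\Rr^d$ has positive measure. Let $N_n(x)$ be the number of times $0\le j<n$ with $\Phi^j(x)\in G$. At least $N_n(x)/k$ of these times lie in one residue class modulo $k$, and the corresponding intervals $[j,j+k]$ have disjoint interiors. By Theorem~\ref{th segment},
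$$
\|D\Phi^{n+k}z\|\ge\sigma^{N_n(x)/k}\norm{z},\qquad z\in E^u(x).
$$
By Birkhoff's ergodic theorem, $N_n(x)/n\to\mu(G)>0$ for almost every $x$. At such a point the non-zero vectors of $E^u(x)$ grow exponentially, while those of $E^s(x)$ decay exponentially by Proposition~\ref{prop stable}. Thus $\chi(x,z)<0$ for non-zero $z\in E^s(x)$, and $\chi(x,z)>0$ for $z\notin E^s(x)$.

Suppose instead that a unit vector $u$ is orthogonal to the normals of all charged faces. By \eqref{eq derivative}, along almost every orbit $D\Phi^n(u,0)=(u,0)$ for all $n$. The norms of these vectors are positive, non-decreasing by Theorem~\ref{th segment}, and at most $1$ by \eqref{eq norm}. So $\chi(x,(u,0))=0$, and $\mu$ is not hyperbolic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th uniform}]
Suppose that $T\le k$ on the invariant set $\Lambda$. Cutting the forward orbit of $x\in\Lambda$ into blocks of $k$ collisions, we obtain from Theorem~\ref{th segment} that
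$$
\norm{D\Phi^nz}\ge\sigma^{\lfloor n/k\rfloor}\norm{z},\qquad z\in E^u(x).
$$
With Proposition~\ref{prop stable}, this gives uniform hyperbolicity with the rate $\gamma=\max\{\rho,\sigma^{-1/k}\}$.
\end{proof}

\section{Examples}\label{sec examples}

\subsection{Regular simplexes}
Distinct normals of a regular $d$-simplex have inner product $-1/d$. The Gram matrix of any $d$ of them has the simple eigenvalue $1/d$, and the eigenvalue $1+1/d$ with multiplicity $d-1$. Hence
$$
\sigma^{-2}=1-(1-\lambda^2)^d\,\frac{(d+1)^{d-1}}{d^d}.
$$
For the equilateral triangle, $\sigma\to2$ as $\lambda\to0$, and this limit is optimal. Indeed, by \eqref{eq velocities} and \eqref{eq norm}, a collision in the plane expands $E^u$ by $\cos f(\theta)/\cos\theta$. A collision with $\theta=0$ is followed by one with $\theta=\pi/3$, and together they expand by $2\cos f(\pi/3)\le2$.

\subsection{Boxes}
A rectangular box has parallel faces, so it is not spanning and \cite[Theorem~2.10]{DGS} does not apply to it. Here $\Delta=1$, and $\sigma^{-2}=1-(1-\lambda^2)^d\le d\lambda^2$. A sequence of consecutive collisions that meets $d$ mutually orthogonal faces therefore expands $E^u$ at least by $1/(\lambda\sqrt d)$.

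\end{document}
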